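\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\td}{{\rm td}}

\title{\bf Nearly fixed edges and globally rigid graphs in $\ell_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 4$ be even. Sugiyama and Tanigawa conjectured that a generic framework in $\ell_p^d$ is globally rigid if and only if its graph is 2-connected and contains $d$ edge-disjoint spanning trees after the removal of any edge. They proved this for $d=2$. We prove the conjecture in every dimension $d$, for all but finitely many even $p$. The possible exceptions depend on $d$ only, not on the graph, and we leave them open. One step of the proof parallels the closure method of Jord\'an and Vill\'anyi. We show that an edge whose coordinates have small algebraic degree over the edge lengths may be treated as known, and that such edges can be found until they form a spanning tree.
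\end{abstract}

\section{Introduction}

Let $d\geq 2$ and let $p\geq 4$ be an even integer. The space $\ell_p^d$ is $\R^d$ with the norm $\|\xi\|_p=(\xi_1^p+\dots+\xi_d^p)^{1/p}$. A {\it framework} $(G,x)$ in $\ell_p^d$ consists of a simple graph $G=(V,E)$ and a map $x:V\to\R^d$. Frameworks $(G,x)$ and $(G,y)$ are {\it equivalent} if $\|x(u)-x(v)\|_p=\|y(u)-y(v)\|_p$ for every $uv\in E$. They are {\it congruent} if they differ by an isometry of $\ell_p^d$, that is, by a signed permutation of the coordinates and a translation. We call $(G,x)$ {\it globally rigid} if all frameworks equivalent to it are congruent to it, and {\it generic} if its $d|V|$ coordinates are algebraically independent over $\Q$.

In Euclidean spaces, generic global rigidity is a property of the graph \cite{Con,GHT}, and in the plane it has a combinatorial description \cite{JJ}. The two necessary conditions of Hendrickson \cite{Hen} are sufficient in the Euclidean plane, but not in higher dimensions. For $\ell_p^d$ the picture is expected to be the same in all dimensions. A multigraph is {\it $d$-tree-connected} if it has $d$ edge-disjoint spanning trees. It is {\it redundantly $d$-tree-connected} if this remains true after the removal of any one edge. Kitson and Power \cite{KP} showed that 2-tree-connectivity characterizes rigidity in the non-Euclidean $\ell_p$-planes, and Dewar, Kitson and Nixon \cite{DKN} conjectured the analogue for all $d$. Dewar, Hewetson and Nixon \cite{DHN} determined the graphs that have an open set of globally rigid realizations in an analytic normed plane. Sugiyama and Tanigawa \cite{ST} characterized the globally rigid generic frameworks in $\ell_p^2$ for even $p$, and proposed the following extension.

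\begin{conjecture}\label{conj}\cite{ST}
Let $p\geq 4$ be even and $d\geq 2$. A generic framework $(G,x)$ in $\ell_p^d$ on at least three vertices is globally rigid if and only if $G$ is 2-connected and redundantly $d$-tree-connected.
\end{conjecture}

To our knowledge the conjecture has not been verified for any pair $(d,p)$ with $d\geq 3$. Our main result is as follows.

\begin{theorem}\label{main}
For every $d\geq 2$ there is an integer $p_0(d)$ such that Conjecture \ref{conj} holds, for all graphs, whenever $p\geq p_0(d)$.
\end{theorem}

This falls short of the full conjecture. For each $d\geq 3$ finitely many values of $p$ remain, and our proof gives no explicit value for $p_0(d)$. The main difficulty is that $p_0$ must not depend on $G$, so that $p$ is fixed while the system of equations is arbitrarily large.

One step of our proof parallels an idea of Jord\'an and Vill\'anyi \cite{JV1,JV2}. A vertex pair is weakly globally linked if its distance is determined in {\it some} generic realization. They show that such a pair can be added as an edge without affecting global rigidity in $\R^d$. Thus a graph is globally rigid exactly when its closure under these additions is complete. The method allows one to use a constraint that is known only in a weak sense, and it rests on a dichotomy: either all generic realizations are globally rigid, or none is.

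Our closure step has a similar form, with another weak notion and another dichotomy. We call an edge {\it nearly fixed} if the known data leave only a few possibilities for the $p$-th powers of its $d$ coordinates. The dichotomy says that the number of complex solutions is either as small as possible or grows with $p$. It follows that nearly fixed edges may be added to the known data. To find such an edge we only have to study the at most $2d-1$ equations at one vertex of a contracted graph, which is why the bound on $p$ is uniform.

Several ideas are borrowed. Field extensions were used to study equivalent frameworks in \cite{JJS,JO}. The dichotomy relies on the gonality bound of \cite{BDELU}. The local step uses a theorem of Ax \cite{Ax}, with a large exponent treated as a transcendental one, in the manner of \cite{Zil,BKW}. The counting in Lemma \ref{exists} is a finite form of Neumann's lemma on coverings by cosets \cite{Neu}. The proof of necessity is the argument of Hendrickson \cite{Hen}.

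Section \ref{sec:pre} collects the notation and the results that we quote. Section \ref{sec:closure} contains the dichotomy and the closure lemma. The local step is in Section \ref{sec:fermat}, and in Section \ref{sec:find} we use it to find nearly fixed edges. We prove Theorem \ref{main} in Section \ref{sec:glob} and discuss algorithms and the remaining cases in Section \ref{sec:algo}.

\section{Preliminaries}\label{sec:pre}

Fix a set $V$ of $n\geq 3$ vertices and a generic $x:V\to\R^d$. All fields are subfields of $\C$, except in Section \ref{sec:fermat} and Theorem \ref{ax}. We write $\td(\cdot/K)$ for transcendence degree over $K$, and $[d]=\{1,\dots,d\}$. For an oriented pair $e=uv$ and $J\subseteq[d]$ let
$$x(e)=x(u)-x(v),\qquad \ell_{e,J}=\sum_{j\in J}x_j(e)^p,\qquad \ell_e=\ell_{e,[d]}.$$
Let $M$ be the field generated over $\Qb$ by all $x_j(e)$. The coordinates of the vectors $x(e)$, where $e$ runs over a spanning tree, form a transcendence basis of $M$ and generate it.

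Let $\mu_p$ be the group of $p$-th roots of unity, and let $\mathcal{G}$ be the group of $d\times d$ monomial matrices with non-zero entries in $\mu_p$. The diagonal subgroup $\mu_p^d$ acts on $M$. Its fixed field $L$ contains every $x_j(e)^p$ and every ratio $x_j(e)/x_j(f)$. For sets $I,T$ of vertex pairs put
$$K(I,T)=\Qb\big(\ell_e\ (e\in I),\ \ x_j(e)^p\ (e\in T,\ j\in[d])\big)\subseteq L.$$

Let $\Qb\subseteq K\subseteq M$. A map $y:V\to\C^d$ is a {\it $K$-conjugate} of $x$ if $x_j(e)\mapsto y_j(e)$ defines an embedding $\sigma:M\to\C$ that fixes $K$ pointwise. Up to translation, conjugates correspond bijectively to such embeddings. The coordinates of the vectors $y(e)$, where $e$ runs over a forest, are again algebraically independent. We call $y$ {\it trivial} if it is a translate of $gx$ for some $g\in\mathcal{G}$.

The symmetry between the coordinates enters through the next lemma.

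\begin{lemma}\label{sym}
Let $\emptyset\neq J\subsetneq[d]$. If $\ell_{e,J}$ is algebraic of degree at most $c$ over $K(I,T)$, then $[K(I,T+e):K(I,T)]\leq c^d$.
\end{lemma}
\begin{proof}
Permuting the coordinates gives automorphisms of $M$ that map $K(I,T)$ onto itself. So $\ell_{e,J'}$ has degree at most $c$ whenever $|J'|=|J|$. The indicator vectors of these sets $J'$ span $\Q^d$. Hence $d$ of the numbers $\ell_{e,J'}$ generate $K(I,T+e)$ over $K(I,T)$.
\end{proof}

We quote three theorems.

\begin{theorem}\label{nw}\cite{NW2}
The edge set of a multigraph is a union of $d$ forests if and only if every set of $m\geq 1$ vertices induces at most $d(m-1)$ edges.
\end{theorem}

\begin{theorem}\label{ax}\cite[Theorem 3]{Ax}
Let $\mathcal{F}$ be a field of characteristic zero with derivations $\partial_1,\dots,\partial_s$, and let $\mathcal{C}$ be their common field of constants. Let $a_1,\dots,a_k,b_1,\dots,b_k$ be non-zero elements of $\mathcal{F}$ with $\partial_lb_i=b_i\partial_la_i$ for all $i,l$. If $a_1,\dots,a_k$ are $\Q$-linearly independent modulo $\mathcal{C}$, then
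$$\td(a_1,\dots,a_k,b_1,\dots,b_k/\mathcal{C})\geq k+{\rm rank}(\partial_la_i).$$
\end{theorem}

The {\it gonality} of an irreducible curve is the least degree of a non-constant rational function on it. The {\it covering gonality} of an irreducible complex variety is the least $c$ for which a general point lies on an irreducible curve of gonality at most $c$. It is a birational invariant.

\begin{theorem}\label{bva}\cite[Theorem 1.10]{BDELU}
Let $X$ be a smooth projective complex variety and let $m\geq1$. Suppose that $X$ has a dense open subset $U$ such that every finite subscheme of $U$ of length $m$ imposes independent conditions on the regular forms of top degree on $X$. Then $X$ has covering gonality at least $m+1$.
\end{theorem}

We shall also use two standard facts about gonality. First, the image of a curve under a non-constant map has no larger gonality than the curve. Second, suppose that $X$ is defined over $\Qb$ and that a point which is generic over $\Qb$ lies on a curve of gonality at most $c$. Then this curve spreads out to a family that covers $X$, so the covering gonality is at most $c$.

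\section{Nearly fixed edges}\label{sec:closure}

Let $G=(V,E)$ be a graph and $T\subseteq E$. We say that $(G,T)$ is {\it determined} if every $K(E,T)$-conjugate of $x$ is trivial. An edge $e$ is {\it nearly fixed} in $(G,T)$ if
$$[K(E,T+e):K(E,T)]\leq \frac{p}{d+1}.$$
In this section we show that adding a nearly fixed edge to $T$ cannot create a determined pair.

\subsection{A variety of large covering gonality}

Let $\Phi\subset\mathbb{P}^d$ be the Fermat hypersurface $a_0^p+\dots+a_d^p=0$. We write a point of $\Phi^{d+1}$ as a matrix $(a_{jk})_{0\leq j,k\leq d}$ whose rows are points of $\Phi$. Put
$$r_{jk}=\frac{a_{jk}\,a_{00}}{a_{j0}\,a_{0k}},$$
so that $r_{j0}=r_{0k}=1$. Let $X\subset\C^{d^2}$ be the closure of the image of the rational map $(r_{jk})_{1\leq j,k\leq d}$. It is irreducible and defined over $\Qb$.

\begin{lemma}\label{gon}
The variety $X$ has dimension $d^2-1$. If $p\geq d+1$, then its covering gonality is larger than $p/(d+1)$.
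\end{lemma}
\begin{proof}
The group $\mu_p^{d+1}$ acts on $\Phi^{d+1}$ by scaling the columns, and the functions $r_{jk}$ are invariant. At a general point the matrix $(a_{jk}^p)$ has rank $d$, and its kernel is spanned by $(1,\dots,1)$. So the kernel of $(r_{jk}^p)$ is spanned by $(a_{00}^p,\dots,a_{0d}^p)$. Thus $r$ determines row $0$ up to the group action, and then it determines the other rows. Hence $X$ is birational to $\Phi^{d+1}/\mu_p^{d+1}$ and has dimension $(d+1)(d-1)$.

Let $\alpha_0,\dots,\alpha_d$ be positive integers with sum $p$, and let $\Omega$ be the standard twisted volume form of $\mathbb{P}^d$. The residue of $\prod_k a_k^{\alpha_k-1}\,\Omega/\sum_ka_k^p$ is a regular form of top degree on $\Phi$. An element $\zeta\in\mu_p^{d+1}$ multiplies it by $\prod_k\zeta_k^{\alpha_k}$. Now let $\alpha=(\alpha_{jk})$ be a $(d+1)\times(d+1)$ matrix of positive integers in which every row and column has sum $p$. The product $\eta_\alpha$ of the forms given by its rows is a regular invariant form of top degree on $\Phi^{d+1}$. It therefore descends to a regular form on a smooth projective model of $X$.

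Let $m=\lfloor p/(d+1)\rfloor$, and choose a circulant $\alpha$ with all entries at least $m$. Multiplying $\eta_\alpha$ by $r_{jk}$ increases $\alpha_{jk}$ and $\alpha_{00}$ by one and decreases $\alpha_{j0}$ and $\alpha_{0k}$ by one. Hence $P(r)\eta_\alpha$ is regular for every polynomial $P$ of degree at most $m-1$. A subscheme of $\C^{d^2}$ of length $m$ imposes independent conditions on these polynomials. So Theorem \ref{bva} applies, with $U$ a smooth open part of $X$ on which $\eta_\alpha$ has no zero.
\end{proof}

\subsection{The closure lemma}

The following dichotomy holds for every even $p\geq 4$.

\begin{theorem}\label{gap}
Let $G=(V,E)$ be 2-connected with $n\geq d+3$, and let $K(E,\emptyset)\subseteq K\subseteq L$. If $[L:K]\leq p/(d+1)$, then every $K$-conjugate of $x$ is trivial.
\end{theorem}
\begin{proof}
Let $y$ be a $K$-conjugate, with embedding $\sigma$. Since $M/K$ is finite, all $y_j(e)$ lie in the algebraic closure of $\Qb(x)$. The partial derivatives with respect to the coordinates of $x$ extend uniquely to commuting derivations of this field. We first show that
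\begin{equation}\label{local}
\partial y(f)/\partial x_i(u)=0\quad\text{for all $i\in[d]$, $u\in V$ and all edges $f$ of $G-u$.}
\end{equation}

Let $t=x_i(u)$, and let $k_0$ be the algebraic closure of the field generated by the other coordinates of $x$. As $G-u$ is connected and has at least $d+2$ vertices, it contains a forest $\{f_0,\dots,f_d\}$ with $f_0=f$. Choose $\lambda_k\in k_0$ with $\lambda_k^p=\ell_{f_k}$. For $j\in[d]$ and $0\leq k\leq d$ put
$$r_{jk}=\frac{y_j(f_k)\,\lambda_0}{y_j(f_0)\,\lambda_k}.$$
The conjugate $y$ has the same edge lengths as $x$, so
\begin{equation}\label{lin}
\sum_{j=1}^d\frac{y_j(f_0)^p}{\lambda_0^p}\,r_{jk}^p=1\qquad(0\leq k\leq d).
\end{equation}
The $d(d+1)$ numbers $y_j(f_k)$ are algebraically independent. Hence all $d\times d$ minors of the $d\times(d+1)$ matrix $(r_{jk}^p)$ are non-zero. We draw two conclusions.

First, there are non-zero $a_{00},\dots,a_{0d}$ with $\sum_ka_{0k}^pr_{jk}^p=0$ for all $j\in[d]$. By \eqref{lin} we also have $\sum_ka_{0k}^p=0$. Putting $a_{jk}=a_{0k}r_{jk}$ shows that $r\in X$.

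Second, the linear system \eqref{lin} determines the numbers $y_j(f_0)^p$. So all $y_j(f_k)$ are algebraic over $\Qb(r,\lambda)$, and therefore $\td(r/\Qb)\geq d(d+1)-(d+1)=d^2-1$. Thus $r$ is a generic point of $X$ over $\Qb$.

The ratios $y_j(f_k)/y_j(f_0)$ belong to $\sigma(L)$, and $K\subseteq k_0(t)$. Hence
$$[k_0(t,r):k_0(t)]\leq[\sigma(L):K]\leq p/(d+1).$$
If $r$ were not defined over $k_0$, then its locus over $k_0$ would be a curve in $X$ through $r$ of gonality at most $p/(d+1)$. This contradicts Lemma \ref{gon}. So $r$, and with it $y(f)$, has all its coordinates in $k_0$. This proves \eqref{local}.

Since $G-u$ is connected, \eqref{local} holds for all pairs $f$ that avoid $u$. Therefore the $d\times d$ matrix $A_a=\partial(y(a)-y(b))/\partial x(a)$ does not depend on the choice of $b\neq a$. The derivation $\sum_u\partial/\partial x_i(u)$ vanishes on $M$, and hence on its algebraic closure. Applying it to $y(a)-y(b)$ gives $A_a=A_b$. Denote this common matrix by $A$. For any $u$ we may compute $A$ from two vertices other than $u$. So all derivatives of $A$ vanish, and its entries are in $\Qb$.

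For each edge $e$, all derivatives of $\beta=y(e)-Ax(e)$ now vanish, and so $\beta\in\Qb^{\,d}$. As $x(e)$ is generic, we obtain the polynomial identity $\sum_j(A\xi+\beta)_j^p=\sum_j\xi_j^p$. Taking Hessian determinants gives
$$\det(A)^2\prod_j(A\xi+\beta)_j^{p-2}=\prod_j\xi_j^{p-2}.$$
By unique factorization $A$ is a monomial matrix and $\beta=0$. The identity then shows that $A\in\mathcal{G}$. Since $G$ is connected, $y$ is trivial.
\end{proof}

We obtain an analogue of \cite[Lemma 3.2]{JV1}.

\begin{lemma}\label{closure}
Let $G$ be 2-connected with $n\geq d+3$, and let $e$ be nearly fixed in $(G,T)$. If $(G,T+e)$ is determined, then so is $(G,T)$.
\end{lemma}
\begin{proof}
Every $K(E,T+e)$-conjugate is a translate of some $gx$ with $g\in\mathcal{G}$. It preserves the $d$ distinct numbers $x_j(e)^p$, so $g$ is diagonal. Thus every embedding of $M$ over $K(E,T+e)$ fixes $L$ pointwise, which means that $K(E,T+e)=L$. Now Theorem \ref{gap} applies to $K=K(E,T)$.
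\end{proof}

\section{Intersections of Fermat hypersurfaces}\label{sec:fermat}

Let $\varepsilon_j=1$ for $1\leq j\leq d$ and $\varepsilon_j=-1$ for $d<j\leq 2d$. An edge has the same length in two frameworks exactly when its two vectors together give a point of the hypersurface $\sum_j\varepsilon_jz_j^p=0$ in $\C^{2d}$. In this section we show that a few translates of this hypersurface can meet in more than the expected dimension only if one of the equations splits.

\begin{lemma}\label{split}
For every $d\geq2$ there is an integer $p_1(d)$ such that the following holds for all $p\geq p_1(d)$. Let $1\leq\nu\leq 2d-1$, and let $z^1,\dots,z^\nu\in\C^{2d}$ satisfy $z^a_j\neq z^b_j$ for all $j$ and all $a\neq b$. Let $\Gamma\subseteq\C^{2d}$ be an irreducible variety of dimension at least $2d-\nu+1$ on which no function $g_{aj}=z_j-z^a_j$ vanishes identically. Suppose that
$$\sum_{j=1}^{2d}\varepsilon_jg_{aj}^p=0\quad\text{on }\Gamma\qquad(1\leq a\leq\nu).$$
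Then one of these $\nu$ sums has a non-empty proper subsum that vanishes on $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples with $p\to\infty$. We may assume that $\nu$ and $s=\dim\Gamma$ are constant along it. Note that $s\geq2$. In each counterexample choose local coordinates on $\Gamma$ at a smooth point where no $g_{aj}$ vanishes. Then $z_j$, $g_{aj}$, $h_{aj}=g_{aj}^p$ and $u_{aj}=\log g_{aj}$ become meromorphic germs at the origin of $\C^s$.

Let $\mathcal{F}$ be a non-principal ultrapower of the field of these germs, with the induced derivations $\partial_1,\dots,\partial_s$. Its field of constants $\mathcal{C}$ is the corresponding ultrapower of $\C$. Each of our sequences defines an element of $\mathcal{F}$, which we denote by the same letter. The element $p\in\mathcal{C}$ is transcendental over $\Q$, since the exponents tend to infinity. In $\mathcal{F}$ we have
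$$\partial_lg_{aj}=g_{aj}\,\partial_lu_{aj},\qquad \partial_lh_{aj}=h_{aj}\,\partial_l(pu_{aj}),\qquad \sum_j\varepsilon_jh_{aj}=0.$$
No non-empty proper subsum of the last sums vanishes, and the matrix $(\partial_lu_{aj})$ has rank $s$. For integers $n_{aj}$, the three conditions $\sum n_{aj}u_{aj}\in\mathcal{C}$, $\prod g_{aj}^{n_{aj}}\in\mathcal{C}$ and $\prod h_{aj}^{n_{aj}}\in\mathcal{C}$ are equivalent.

Let $W\subseteq\mathcal{F}/\mathcal{C}$ be the $\Q$-span of the $u_{aj}$. Put
$$\rho=\dim_\Q W,\qquad s_0=\td(z/\mathcal{C}),\qquad\tau=\td(h/\mathcal{C}).$$
Then $s_0\leq 2d$ and $\tau\leq\rho$. We prove three inequalities.

\smallskip
(i) $\rho-\tau\leq s_0-s$. Let $\rho'$ be the dimension over $\Q(p)$ of the $\Q(p)$-span of $W$. Let $\kappa$ be the dimension of the kernel of the map $W\oplus W\to W+pW$, $(w,w')\mapsto w+pw'$. The second components of a basis of this kernel are $\Q$-linearly independent. As $p$ is transcendental, the basis gives $\kappa$ independent elements in the kernel of $W\otimes\Q(p)\to\mathcal{F}/\mathcal{C}$. Hence $\rho'\leq\rho-\kappa$, and
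$$\dim_\Q(W+pW)=2\rho-\kappa\geq\rho+\rho'.$$
Apply Theorem \ref{ax} to a basis of $W+pW$ chosen from the elements $u_{aj}$ and $pu_{aj}$. This gives $\td(u,z,h/\mathcal{C})\geq\rho+\rho'+s$. On the other hand $\td(u/\mathcal{C})\leq\rho'$, so the left hand side is at most $\rho'+s_0+\tau$. This proves (i). In particular $s_0\geq s$.

\smallskip
(ii) $\rho\geq\nu s_0$. Choose $s_0$ coordinates $z_j$ that are algebraically independent over $\mathcal{C}$. The corresponding $\nu s_0$ elements $z_j-z_j^a$ are pairwise non-associated irreducible polynomials in them. So they are multiplicatively independent modulo constants.

\smallskip
(iii) $\rho\leq\nu+(2d-1)(\rho-\tau)$. Let $W_a$ be the $\Q$-span of the $u_{bj}$ with $b\leq a$, and let $\mathcal{K}_a$ be the algebraic closure of $\mathcal{C}(h_{bj}:b\leq a)$. Put $\delta_a=\dim W_a/W_{a-1}$ and $\tau_a=\td(\mathcal{K}_a/\mathcal{K}_{a-1})$. Then $\sum\delta_a=\rho$, $\sum\tau_a=\tau$ and $\delta_a\leq 2d$.

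Choose $\delta_a$ of the elements $u_{aj}$ that form a basis of $W_a/W_{a-1}$. Let $w_1,\dots,w_{\delta_a}$ be $N$-th roots of the corresponding $h_{aj}$, where $N$ is a sufficiently divisible integer. Every $h_{aj}$ is then a Laurent monomial in the $w_i$ with a coefficient in $\mathcal{K}_{a-1}$. Hence $\tau_a\leq\delta_a$.

Suppose that $\tau_a=\delta_a$. Then the $w_i$ are algebraically independent over $\mathcal{K}_{a-1}$, so in $\sum_j\varepsilon_jh_{aj}=0$ the terms with any given monomial add up to zero. If $\delta_a\geq2$, then both $w_1^N$ and $w_2^N$ occur as monomials, and we get a vanishing proper subsum. Thus $\tau_a=\delta_a$ implies $\delta_a\leq1$. There are at most $\rho-\tau$ other indices $a$, and (iii) follows.

\smallskip
Together the three inequalities give $\nu(s_0-1)\leq(2d-1)(s_0-s)$. Since $\nu\geq(2d-1)-(s-2)$, we obtain
$$(2d-1)(s-1)\leq(s-2)(s_0-1)\leq(s-2)(2d-1),$$
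a contradiction.
\end{proof}

\section{Finding nearly fixed edges}\label{sec:find}

Throughout this section $p\geq p_1(d)$ and $T$ is a forest on $V$. The components of $(V,T)$ are called {\it nodes}. For a set $I$ of pairs, $I/T$ is the multigraph on the nodes with edge set $I$. A set $C$ of pairs, each joining two different nodes, is a {\it $T$-circuit} if the numbers $\ell_e$, $e\in C$, form a minimal algebraically dependent family over $K(\emptyset,T)$.

\subsection{Circuits have a split edge}

Let $C$ be a $T$-circuit that meets $m$ nodes. Let $k_T$ be the algebraic closure of $K(\emptyset,T)$. It contains the coordinates of $x(u)-x(v)$ whenever $u$ and $v$ are in the same node.

Pick one vertex in each of the $m$ nodes. Let $\mathbf{x}$ be the list of the $d(m-1)$ coordinates of the differences between the position of one of these vertices and those of the others. It is algebraically independent over $k_T$, and the field $k_T(\mathbf{x})$ does not depend on the choices made. This field contains $\ell_e$ for all $e\in C$, so
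\begin{equation}\label{size}
|C|-1\leq d(m-1).
\end{equation}
Since $d\geq2$, it follows that $2|C|<2dm$. Thus we can fix a node $B$ that is incident with $\nu$ edges of $C$, where $1\leq\nu\leq2d-1$. Let $S(C)$ be the set of these edges.

For a $K(C,T)$-conjugate $y$, define $\mathbf{y}$ in the same way as $\mathbf{x}$. We call $y$ {\it free} if $\mathbf{x}$ and $\mathbf{y}$ are algebraically independent from each other over $K(C,T)$.

\begin{lemma}\label{node}
Let $C$ be a $T$-circuit and let $y$ be a free $K(C,T)$-conjugate, with embedding $\sigma$. Then $\sigma(\ell_{e,J})=\ell_{e,J'}$ for some $e\in S(C)$ and $J,J'\subseteq[d]$ with $\emptyset\neq J\neq[d]$.
\end{lemma}
\begin{proof}
Translate $x$ and $y$ so that the chosen vertex of some node other than $B$ is at the origin. For each node $U$ met by $C$, let $z(U)\in\C^{2d}$ consist of the $x$-position and the $y$-position of its chosen vertex. Let $z_R$ be the list of the $z(U)$ with $U\neq B$.

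We have $\td(K(C,T)/K(\emptyset,T))=|C|-1$. So each of $\mathbf{x}$ and $\mathbf{y}$ has transcendence degree $d(m-1)-|C|+1$ over $K(C,T)$. As $y$ is free,
$$\td(z(B),z_R/k_T)=2d(m-1)-|C|+1.$$
The $|C|-\nu$ numbers $\ell_e$, $e\in C-S(C)$, are algebraically independent over $k_T$. They lie both in the field generated over $k_T$ by the $x$-part of $z_R$ and in the field generated by its $y$-part. Hence
$$\td(z_R/k_T)\leq 2d(m-2)-(|C|-\nu).$$
Let $k_1$ be the algebraic closure of $k_T(z_R)$, and let $\Gamma\subseteq\C^{2d}$ be the locus of $z(B)$ over $k_1$. It is irreducible, and subtracting the last two formulas gives $\dim\Gamma\geq 2d-\nu+1$.

Orient the edges of $S(C)$ away from $B$. For $e\in S(C)$ we can write $(x(e),y(e))=z(B)-z^e$ with $z^e\in k_1^{2d}$. The equation $\sum_j\varepsilon_j(z_j-z_j^e)^p=0$ holds at $z(B)$, and hence on $\Gamma$. By genericity, the vectors $(x(e),y(e))$ have no zero coordinate, and those of two different edges differ in every coordinate. So Lemma \ref{split} applies.

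Evaluating the vanishing subsum at $z(B)$ gives $\sum_{j\in J}y_j(e)^p=\sum_{j\in J'}x_j(e)^p$ for some $e\in S(C)$, where $J$ and $J'$ are not both empty and not both equal to $[d]$. If $J=\emptyset$, then genericity forces $J'=\emptyset$. Applying this to the complementary subsum shows that $J\neq[d]$.
\end{proof}

\subsection{Circuits are dense}

We need to know that $T$-circuits attain equality in \eqref{size}. For $T=\emptyset$ this is the local problem of \cite{DKN}. Here it serves only as a tool.

\begin{lemma}\label{indep}
If $I/T$ is a union of $d$ forests, then the numbers $\ell_e$, $e\in I$, are algebraically independent over $K(\emptyset,T)$.
\end{lemma}
\begin{proof}
We use downward induction on $|T|$. If $T$ is a spanning tree, then $I=\emptyset$. Otherwise suppose that $I$ contains a $T$-circuit $C$, and put $K=K(C,T)$.

Map a transcendence basis of $M/K$ to numbers that are algebraically independent over $M$, and extend this to an embedding $\sigma$ of $M$ over $K$. The resulting conjugate is free, and every element of $M\cap\sigma(M)$ is algebraic over $K$. By Lemma \ref{node}, some $\ell_{e,J}$ with $e\in C$ and $\emptyset\neq J\neq[d]$ is algebraic over $K$. By Lemma \ref{sym}, $K(C,T+e)$ is algebraic over $K$. So its transcendence degree over $\Qb$ is $d|T|+|C|-1$.

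On the other hand, $T+e$ is a forest. When the two end-nodes of $e$ are identified, each of the $d$ forests that cover $C/T$ can be made into a forest again by deleting at most one edge. By induction, the transcendence degree of $K(C,T+e)$ is at least $d(|T|+1)+|C|-d$. This is a contradiction.
\end{proof}

\subsection{The existence of a nearly fixed edge}

Let $c=(2d-1)4^d$ and
$$p_0(d)=\max\{p_1(d),\,(d+1)c^d\}.$$

\begin{lemma}\label{exists}
Let $p\geq p_0(d)$, let $G=(V,E)$ be redundantly $d$-tree-connected, and let $T\subseteq E$ be a forest with at least two nodes. Then some edge that joins two different nodes is nearly fixed in $(G,T)$.
\end{lemma}
\begin{proof}
Let $K=K(E,T)$. By Lemma \ref{indep}, applied to the empty forest and to $d$ disjoint spanning trees, the extension $M/K$ is finite.

The multigraph $E/T$ remains $d$-tree-connected after the removal of any edge. So the number of its non-loop edges exceeds $d$ times the size of its spanning trees. Let $C$ be a minimal non-empty set of non-loop edges with $|C|>d(m-1)$, where $m$ is the number of nodes that $C$ meets. By Theorem \ref{nw} and Lemma \ref{indep}, the lengths in every proper subset of $C$ are algebraically independent over $K(\emptyset,T)$. The lengths in $C$ are dependent, as they lie in $k_T(\mathbf{x})$. Thus $C$ is a $T$-circuit and $|C|=d(m-1)+1$. It follows that $\mathbf{x}$ is algebraic over $K(C,T)$, so every $K(C,T)$-conjugate is free.

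By Lemma \ref{node}, each of the $[M:K]$ embeddings $\sigma$ of $M$ over $K$ satisfies $\sigma(\ell_{e,J})=\ell_{e,J'}$ for one of at most $c$ triples $(e,J,J')$. So some triple works for at least $[M:K]/c$ embeddings. The number of embeddings that take a given value on $\ell_{e,J}$ is at most $[M:K(\ell_{e,J})]$. Hence $[K(\ell_{e,J}):K]\leq c$. Lemma \ref{sym} now gives $[K(E,T+e):K]\leq c^d\leq p/(d+1)$.
\end{proof}

\section{Globally rigid graphs in $\ell_p^d$}\label{sec:glob}

In this section we prove the two directions of Theorem \ref{main}.

\subsection{Sufficiency}

The closure process stops at a spanning tree, where a direct argument is available.

\begin{lemma}\label{tree}
If $G$ is 2-connected and $T$ is a spanning tree of $G$, then $(G,T)$ is determined.
\end{lemma}
\begin{proof}
Let $y$ be a $K(E,T)$-conjugate. For $e\in T$ we have $y_j(e)=\zeta_{je}x_j(e)$ with $\zeta_{je}\in\mu_p$. Let $f\in E-T$, and let $P$ be the oriented path in $T$ between its ends. Then
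$$\sum_j\Big(\sum_{e\in P}\zeta_{je}x_j(e)\Big)^p=\sum_j\Big(\sum_{e\in P}x_j(e)\Big)^p.$$
The numbers $x_j(e)$, $e\in T$, are algebraically independent, so this holds for each $j$ separately and as a polynomial identity. Hence $\zeta_{je}$ is the same for all $e\in P$. In a 2-connected graph any two edges of $T$ are linked by a chain of such paths in which consecutive paths share an edge. So $\zeta_{je}$ depends on $j$ only, and $y$ is trivial.
\end{proof}

\begin{theorem}\label{suff}
Let $p\geq p_0(d)$. If $G$ is 2-connected and redundantly $d$-tree-connected, then every generic framework $(G,x)$ in $\ell_p^d$ is globally rigid.
\end{theorem}
\begin{proof}
As $G$ is simple, $\binom n2>d(n-1)$, and so $n\geq 2d+1\geq d+3$. By Lemma \ref{exists} there are forests $\emptyset=T_0\subset T_1\subset\dots\subset T_{n-1}$ in $G$ such that $T_{i+1}$ is obtained from $T_i$ by adding an edge that is nearly fixed in $(G,T_i)$. The pair $(G,T_{n-1})$ is determined by Lemma \ref{tree}. Repeated use of Lemma \ref{closure} shows that $(G,\emptyset)$ is determined.

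Let $(G,y)$ be a real framework equivalent to $(G,x)$. By Lemma \ref{indep}, the common edge lengths have transcendence degree $d(n-1)$. So the coordinates of the edge vectors of $y$ along a spanning tree are algebraically independent, and $y$ is a $K(E,\emptyset)$-conjugate of $x$. Thus $y$ is a translate of $gx$ for some $g\in\mathcal{G}$. Since $x$ and $y$ are real, $g$ is a signed permutation matrix.
\end{proof}

\subsection{Necessity}

The converse needs no bound on $p$. We include the usual argument for completeness.

\begin{theorem}\label{nec}
If a generic framework $(G,x)$ in $\ell_p^d$ with $n\geq3$ is globally rigid, then $G$ is 2-connected and redundantly $d$-tree-connected.
\end{theorem}
\begin{proof}
Place one vertex at the origin, so that the configurations form $\R^N$ with $N=d(n-1)$. Only finitely many of them are congruent to $x$. For $I\subseteq E$ let $F_I:\R^N\to\R^I$ give the $p$-th powers of the edge lengths, and let $r(I)$ be the maximum rank of its Jacobian. Then $r(I)=\td(F_I(x)/\Q)$. At any point $y$ the Jacobian has rank at least $\td(F_I(y)/\Q)$. So it has rank $r(I)$ along the whole fibre through $x$, and this fibre is a manifold of dimension $N-r(I)$.

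It follows that $r(E)=N$, and in particular $G$ is connected. If $u$ is a cut vertex, then reflecting one component of $G-u$ in the point $x(u)$ gives an equivalent framework. It negates some edge vectors and keeps others, so by genericity it is not congruent to $(G,x)$. Thus $G$ is 2-connected.

Suppose that $r(E-e)=N-1$ for some edge $e$. Since $G-e$ is connected, the fibre of $F_{E-e}$ through $x$ is a compact 1-manifold. Let $O$ be the circle in it that contains $x$, and orient $O$. Wherever $F_e$ takes the value $F_e(x)$ on $O$, its derivative along $O$ is non-zero, because $r(E)=N$. Hence there is such a point $y$ at which the derivative has the opposite sign to that at $x$.

By global rigidity $y=gx$ for a signed permutation matrix $g\neq 1$. This matrix maps $O$ onto itself and preserves $F_e$, so it reverses the orientation of $O$. Thus it fixes some configuration in $O$. All points of this configuration lie in a proper rational subspace of $\R^d$. Hence $\td(F_{E-e}(x)/\Q)\leq(d-1)(n-1)<N-1$, a contradiction.

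So $r(E-e)=N$ for every edge $e$. The Jacobian of $F_{E-e}$ consists of $d$ blocks of columns, one for each coordinate. Each block is a reduced incidence matrix of $G-e$ with scaled rows. The Laplace expansion of a non-zero $N\times N$ minor along these blocks yields $d$ edge-disjoint spanning trees of $G-e$.
\end{proof}

Theorems \ref{suff} and \ref{nec} together prove Theorem \ref{main}. We note two consequences.

\begin{corollary}
Let $p\geq p_0(d)$ be even, and let $(G,x)$ be a generic framework in $\ell_p^d$ with $n\geq 3$.
\begin{enumerate}
\item[(a)] If $G$ is 2-connected and $2d$-edge-connected, then $(G,x)$ is globally rigid.
\item[(b)] If $G$ is redundantly $d$-tree-connected and has $b$ blocks, then the frameworks equivalent to $(G,x)$ form exactly $(2^dd!)^{b-1}$ congruence classes.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) In a $2d$-edge-connected graph, a partition into $m\geq 2$ parts has at least $dm>d(m-1)$ crossing edges. So the graph is redundantly $d$-tree-connected by the tree packing theorem \cite{NW1,Tut}.

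(b) Every block is redundantly $d$-tree-connected, and hence globally rigid. Since the blocks are arranged in a tree, an equivalent framework is given, up to translation, by an arbitrary choice of one signed permutation for each block. By genericity, two choices give congruent frameworks only if they differ by a common factor.
\end{proof}

The edge-connectivity in (a) cannot be lowered, since a large $(2d-1)$-regular graph has fewer than $d(n-1)$ edges.

\section{Algorithmic aspects and the remaining cases}\label{sec:algo}

Both conditions in Conjecture \ref{conj} can be checked in polynomial time. The first is standard, and the second takes $|E|$ calls to the matroid partition algorithm \cite{Edm}. So for even $p\geq p_0(d)$, generic global rigidity in $\ell_p^d$ can be decided by a deterministic polynomial time algorithm that does not depend on $p$.

The conjecture remains open for $d\geq 3$ and even $p$ with $4\leq p<p_0(d)$. The lower bound on $p$ is used in two places. Lemma \ref{exists} needs the explicit bound $p\geq(d+1)((2d-1)4^d)^d$. Lemma \ref{split} is proved by compactness, and an effective version of it would make $p_0(d)$ explicit.

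\end{document}
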